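\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uR}{\mathfrak u_R}
\newcommand{\sPD}{\mathscr{PD}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\Lb}{\mathscr L_\bullet}
\newcommand{\Rb}{\mathscr R_\bullet}
\newcommand{\Lh}{\widehat{\mathscr L}}
\newcommand{\Rh}{\widehat{\mathscr R}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfR}{\mathsf R}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lex}{\operatorname{le}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
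\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\title[Double centralizers at roots of unity]{Quantized Weyl algebras at
roots of unity, double centralizers, and the First Fundamental Theorem
over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sPD$ be the quantized Weyl algebra of $m\times n$ matrices, and let
$\Lb$ and $\Rb$ be the subalgebras generated by its left and right
polarization operators. Letzter, Sahi and Salmasian showed that over
$\C(q)$ these subalgebras are mutual centralizers. We compute the two
centralizers over any field, for every $q\neq1$ of infinite or odd order.
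At a root of unity $\sPD$ has a large center $\sZ$, and the centralizer
of $\Rb$ is the reflexive hull of the $\sZ$-module $\sZ\Lb$. It equals
$\sZ\Lb$ if and only if $m\leq n$. We also prove First Fundamental
Theorems for Lusztig's form of $U_q(\gl_n)$ at every nonzero $q$ and for
the small quantum group, and a multiplicity-free Howe duality for the
generic simple $\sPD$-modules.
\end{abstract}

\maketitle

\section{Introduction}

The First Fundamental Theorem (FFT) of invariant theory says that the
polynomial $\mathrm{GL}_n$-invariants of several vectors and covectors are
generated by the contractions~\cite{We39}. Howe~\cite[Sec.~2.3]{Ho95}
recast it as a statement about operators. In the Weyl algebra of complex
$m\times n$ matrices, the polarization operators of $\gl_m$ and those of
$\gl_n$ generate two subalgebras, and each is the centralizer of the other.

Lehrer, Zhang and Zhang~\cite{LZZ11} quantized the first formulation.
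Letzter, Sahi and Salmasian~\cite[Thm~A]{LSS} quantized the second, using a
Weyl algebra $\sPD$ that goes back to~\cite{SSV04}, and Wang~\cite{Wa26}
recently extended their theorem to quantum supergroups. In
both~\cite{LSS} and~\cite{Wa26} the ground field is $\C(q)$, and $\sPD$ is
treated as an algebra of operators on the quantized coordinate ring $\sP$.

The relations of $\sPD$ make sense for any nonzero $q$ in any field, and so
does the double centralizer problem. At a root of unity, however, complete
reducibility is lost, the action on $\sP$ is not faithful, and $\sPD$
acquires a large center, which lies in every centralizer. One might expect
that adjoining the center repairs the theorem. We show that this happens
only for square matrices, and we find the correct statement for all $m$
and~$n$.

From now on $\Bbbk$ is an arbitrary field and $q\in\Bbbk^\times$. Let $\ell$
be the multiplicative order of $q$, with $\ell:=0$ if the order is infinite.
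We call $q$ \emph{admissible} if $\ell=0$ or if $\ell\geq3$ is odd. Set
$[n]:=\{1,\dots,n\}$ and $d:=\min\{m,n\}$. The algebra
$\sPD=\sPD_{m\times n}$ has generators $t_{ia}$ and $\del_{ia}$ for
$i\in[m]$ and $a\in[n]$; its relations are recalled in
Subsection~\ref{ss:rel}. Let $\Lb$ and $\Rb$ be the subalgebras generated,
respectively, by the polarization operators
\[
\sfL_{ij}:=\sum_{a=1}^n t_{ia}\del_{ja}\quad(i,j\in[m]),\qquad
\sfR_{ab}:=\sum_{i=1}^m t_{ia}\del_{ib}\quad(a,b\in[n]).
\]
Over $\C(q)$ they agree with the algebras so denoted in~\cite{LSS}, by
Theorem~A of that paper. We write $\sPD^{\mathcal Y}$ for the centralizer
of a subset $\mathcal Y$, and $\sZ$ for the center of $\sPD$. Set
\[
\Lh:=\{x\in\sPD: zx\in\sZ\Lb\text{ for some nonzero }z\in\sZ\},
\]
and define $\Rh$ in the same way. For admissible $q$ we will see that
$\sZ=\Bbbk$ if $\ell=0$, and that otherwise $\sZ$ is the polynomial algebra
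on the $t_{ia}^\ell$ and the $\del_{ia}^\ell$. In the latter case, for
$I\subseteq[m]$ with $|I|=n$ we set
\[
\mathbf z_I:=\det(t_{ia}^\ell)_{i\in I,\,a\in[n]}\,
\det(\del_{ia}^\ell)_{i\in I,\,a\in[n]}\in\sZ.
\]

\begin{thmx}\label{thmA}
Assume that $q$ is admissible. Then the following statements hold.
\begin{itemize}
\item[\rm(i)] $\sPD^{\Rb}=\sPD^{\Rh}=\Lh$ and $\sPD^{\Lb}=\sPD^{\Lh}=\Rh$.
If $\ell=0$ then $\Lh=\Lb$ and $\Rh=\Rb$.
\item[\rm(ii)] If $\ell>0$ and $m\leq n$, then $\Lh=\sZ\Lb$, and this is a
free $\sZ$-module of rank $\ell^{m^2}$.
\item[\rm(iii)] If $\ell>0$ and $m>n$, then $\Lh\supsetneq\sZ\Lb$. The
$\sZ$-module $\Lh$ has rank $\ell^{n(2m-n)}$ and is the reflexive hull of
$\sZ\Lb$. For any fixed $I$, an element $x\in\sPD$ lies in $\Lh$ if and only
if $\mathbf z_I^s\,x\in\sZ\Lb$ for some $s\geq0$.
\end{itemize}
Parts {\rm(ii)} and {\rm(iii)} hold for $\Rh$ with rows and columns
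exchanged. In particular, for $\ell>0$ the algebras $\sZ\Lb$ and $\sZ\Rb$
are mutual centralizers if and only if $m=n$.
\end{thmx}

The double centralizer property of~\cite{LSS} is the case $\Bbbk=\C(q)$ of
part~(i). The restriction on $\ell$ cannot simply be dropped:
Example~\ref{ex:even} shows that (i) can fail at a root of unity of even
order.

Our second main result is an FFT. Given $k,k'\geq1$, take $m:=\max\{k,k'\}$
and let $\cI$ and $\cJ$ consist of the last $k$ and the last $k'$ elements of
$[m]$. As in~\cite{LSS}, let $\sA_{k,k',n}\subseteq\sPD$ be the subalgebra
generated by the $t_{ia}$ with $i\in\cI$ and the $\del_{ja}$ with $j\in\cJ$.
Lusztig's divided power form $U_R$ of $U_q(\gl_n)$ acts on it. Let
$\uR\subseteq U_R$ be generated by the undivided Chevalley generators and the
$K_{\eps_a}^{\pm1}$. For odd $\ell\geq3$ this is the small quantum group, up
to central elements that act trivially.

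\begin{thmx}\label{thmB}
The following statements hold.
\begin{itemize}
\item[\rm(i)] For every $q\in\Bbbk^\times$, the algebra of $U_R$-invariants
in $\sA_{k,k',n}$ is generated by the $\sfL_{ij}$ with $i\in\cI$ and
$j\in\cJ$. Normal ordering identifies it, as a vector space, with the
quotient of the algebra of quantum $k\times k'$ matrices by the ideal
generated by the quantum minors of order $n+1$.
\item[\rm(ii)] Let $\ell\geq3$ be odd. The algebra of $\uR$-invariants in
$\sA_{k,k',n}$ is generated by these $\sfL_{ij}$ and the $\ell$-th powers of
the generators of $\sA_{k,k',n}$ if and only if $\max\{k,k'\}\leq n$.
\end{itemize}
\end{thmx}

The generation statement in (i) is \cite[Thm~B]{LSS} when $\Bbbk=\C(q)$.
Our third main result is a root of unity counterpart of the
$(\gl_m,\gl_n)$-decomposition of $\sP$.

\begin{thmx}\label{thmC}
Let $\Bbbk$ be algebraically closed and let $\ell\geq3$ be odd. There is a
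nonzero $z\in\sZ$ such that every simple $\sPD$-module $W$ with $zW\neq0$ has
dimension $\ell^{mn}$ and decomposes under $\Lb\otimes\Rb$ as
\[
W\cong\bigoplus_{s=1}^{\ell^d}W'_s\otimes W''_s .
\]
Here the $W'_s$ are pairwise nonisomorphic simple $\Lb$-modules of dimension
$\ell^{dm-d(d+1)/2}$, and the $W''_s$ are pairwise nonisomorphic simple
$\Rb$-modules of dimension $\ell^{dn-d(d+1)/2}$.
\end{thmx}

Let us indicate what we take from earlier work. From~\cite{LSS} we use the
monomial basis of $\sPD$, the quantum group action, and the observation that
one polarization operator generates the others under this action.
Theorem~\ref{thmB}(i) rests on the coinvariant theory of Goodearl, Lenagan
and Rigal~\cite{GL00,GLR00}, which holds for all $q$. Describing invariants
through the coproduct of quantum matrices is also the approach
of~\cite{LZZ11,LSS}. Where those papers construct a new product on quantum
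matrices, we use a short normal ordering argument
(Proposition~\ref{prp:normal}), which is a qualitative relative of the matrix
Capelli identities of~\cite{GPS22}.

Degeneration to a quantum affine space is a standard tool at roots of
unity~\cite{DP93}, and diagonal leading terms of minors are familiar from
standard monomial theory. For $m=1$ and $\Bbbk=\C$ the center of $\sPD$ is
computed in~\cite{CGJ20}; large centers of closely related algebras are
studied in~\cite{GJS}. The codimension two argument behind
Theorem~\ref{thmA}(ii) is modelled on Skryabin's theorem on invariants of
restricted Lie algebras~\cite[Thm~5.4]{Sk02}. To our knowledge, the
centralizers at a root of unity have not been determined before. We do not
treat the superalgebras of~\cite{Wa26}, and in the situation of
Theorem~\ref{thmA}(iii) we do not give algebra generators of $\Lh$.

The paper is organized as follows. Section~\ref{sec:PD} studies $\sPD$ and
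its center. Section~\ref{sec:pol} describes $\Lb$ by normal ordering.
Section~\ref{sec:inv} proves Theorem~\ref{thmB}(i) and identifies the
centralizer of $\Rb$ with the algebra of $\uR$-invariants.
Theorems~\ref{thmA} and~\ref{thmB}(ii) are proved in Section~\ref{sec:A},
and Theorem~\ref{thmC} in Section~\ref{sec:C}. Section~\ref{sec:not} is an
index of notation.

\section{The algebra $\sPD$ over an arbitrary field}\label{sec:PD}

\subsection{Generators and relations}\label{ss:rel}
Set $\xi:=q-q^{-1}$. The algebra $\sP=\sP_{m\times n}$ of quantum matrices is
generated by the $t_{ia}$ subject to the following relations, in which $i<j$
and $a<b$:
\begin{itemize}
\item[(R1)] $t_{ia}t_{ib}=qt_{ib}t_{ia}$ and $t_{ia}t_{ja}=qt_{ja}t_{ia}$.
\item[(R2)] $t_{ib}t_{ja}=t_{ja}t_{ib}$ and
$t_{ia}t_{jb}-t_{jb}t_{ia}=\xi t_{ib}t_{ja}$.
\end{itemize}
We use the same definition for arbitrary finite ordered sets of row and
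column indices. The relations of $\sPD$ \cite[Sec.~3.7]{LSS} are (R1) and
(R2), the relations obtained from them by replacing $t$ with $\del$ and
reversing all products, and the following ones:
\begin{itemize}
\item[(R3)] $\del_{jb}t_{ia}=t_{ia}\del_{jb}$ if $i\neq j$ and $a\neq b$.
\item[(R4)] $\del_{ib}t_{ia}=qt_{ia}\del_{ib}+\xi\sum_{j>i}t_{ja}\del_{jb}$
if $a\neq b$.
\item[(R5)] $\del_{ja}t_{ia}=qt_{ia}\del_{ja}+\xi\sum_{b>a}t_{ib}\del_{jb}$
if $i\neq j$.
\item[(R6)] $\del_{ia}t_{ia}=1+q^2t_{ia}\del_{ia}+q\xi(Y_1+Y_2)+\xi^2Y_3$,
where
\[
Y_1:=\sum_{j>i}t_{ja}\del_{ja},\qquad Y_2:=\sum_{b>a}t_{ib}\del_{ib},\qquad
Y_3:=\sum_{j>i,\ b>a}t_{jb}\del_{jb}.
\]
\end{itemize}
There is an anti-involution $*$ of $\sPD$ with $t_{ia}^*=\del_{ia}$. It
satisfies $\sfL_{ij}^*=\sfL_{ji}$ and $\sfR_{ab}^*=\sfR_{ba}$. Exchanging
the two indices of every generator gives an isomorphism
$\sPD_{m\times n}\to\sPD_{n\times m}$, which we call \emph{transposition}. It
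interchanges the two families of polarization operators.

Set
$R^{ip}_{jr}:=q^{\delta_{ip}}\delta_{ir}\delta_{pj}
+\xi\,\delta_{ij}\delta_{pr}\mathbf 1_{i<p}$.
The matrix $R$, with rows $(i,p)$ and columns $(j,r)$, satisfies
$(R-q)(R+q^{-1})=0$ and is therefore invertible. Relations (R1)--(R2) and
(R3)--(R6) can be written, respectively, as
\begin{align}
\sum_{a,c}t_{ia}t_{pc}R^{ac}_{ba'}
 &=\sum_{h',i'}R^{ip}_{h'i'}\,t_{h'b}t_{i'a'},\label{eq:frt}\\
\del_{ja}t_{hb}&=\delta_{jh}\delta_{ab}
 +\sum_{p,j',c,a'}R^{jp}_{hj'}R^{ac}_{ba'}\,t_{pc}\del_{j'a'}.\label{eq:mixed}
\end{align}

\subsection{Ordered monomials and leading exponents}\label{ss:le}
Let $\be_{ia},\bff_{ia}$ be the standard basis of $\Z^{2mn}$; we regard these
vectors as the exponents of $t_{ia}$ and $\del_{ia}$. Fix any ordering of the
generators in which the $t$'s precede the $\del$'s. For
$\alpha\in\Z_{\geq0}^{2mn}$ let $X^\alpha$ be the ordered monomial with
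exponent $\alpha$. Give $t_{ia}$ and $\del_{ia}$ the \emph{height}
$(m+1-i)(n+1-a)$, and extend height additively to words and exponents.
Define an alternating form $\Omega$ on $\Z^{2mn}$ by
\begin{gather*}
\Omega(\be_{ia},\be_{jb})=-\Omega(\bff_{ia},\bff_{jb})
:=\delta_{ij}\sgn(b-a)+\delta_{ab}\sgn(j-i),\\
\Omega(\bff_{ia},\be_{jb}):=\delta_{ij}+\delta_{ab}.
\end{gather*}
Set $\bA:=\Z[v,v^{-1}]$, and let $\sPD^{\bA}$ be the $\bA$-algebra with the
relations of $\sPD$ for $q=v$.

\begin{lem}\label{lem:pbw}
The $X^\alpha$ form a basis of $\sPD$, and of $\sPD^{\bA}$ over $\bA$. Modulo
ordered monomials of smaller height, $X^\alpha X^\beta$ is a power of $q$
times $X^{\alpha+\beta}$ and is congruent to
$q^{\Omega(\alpha,\beta)}X^\beta X^\alpha$.
\end{lem}

\begin{proof}
The height of $t_{ia}$ is positive and strictly decreasing in each index. In
(R2), the height of $t_{ia}t_{jb}$ exceeds that of $t_{ib}t_{ja}$ by
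$(j-i)(b-a)$. Hence any two distinct generators $x,y$, with exponents
$\alpha,\beta$, satisfy a relation
\[
xy=q^{\Omega(\alpha,\beta)}yx+(\text{words of smaller height}).
\]
By induction on height, the $X^\alpha$ span and the two congruences hold,
both in $\sPD$ and in $\sPD^{\bA}$. Over $\C(v)$ the $X^\alpha$ are linearly
independent for one ordering by \cite[Sec.~3.8]{LSS}, and hence for every
ordering by triangularity. So they form an $\bA$-basis of $\sPD^{\bA}$, and
$\sPD=\sPD^{\bA}\otimes_{\bA}\Bbbk$.
\end{proof}

Order the exponents by height, breaking ties lexicographically. For
$x\neq0$ let $\lex(x)$ be the largest exponent that occurs in $x$. The next
statement is immediate from Lemma~\ref{lem:pbw}.

\begin{cor}\label{cor:le}
The algebra $\sPD$ is a domain, and $\lex(xy)=\lex(x)+\lex(y)$ for nonzero
$x,y$. If moreover $xy=yx$, then $q^{\Omega(\lex(x),\lex(y))}=1$.
\end{cor}

\subsection{The action of $U_R$}\label{ss:action}
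As in~\cite{LSS}, the Hopf algebra $U_v(\gl_n)$ has generators $E_c$, $F_c$
and $K_{\eps_c}^{\pm1}$. The $K_{\eps_c}$ are grouplike, and with
$K_c:=K_{\eps_c}K_{\eps_{c+1}}^{-1}$ we have
\[
\Delta(E_c)=E_c\otimes K_c+1\otimes E_c,\qquad
\Delta(F_c)=F_c\otimes1+K_c^{-1}\otimes F_c.
\]
Over $\C(v)$, with $q=v$, the following formulas make $\sPD$ a module algebra
\cite[Secs.~3.6 and 3.10]{LSS}:
\begin{equation}\label{eq:action}
\begin{aligned}
E_c\cdot\del_{ia}&=\delta_{c+1,a}\del_{ic},&
E_c\cdot t_{ia}&=-q^{-1}\delta_{ca}t_{i,c+1},\\
F_c\cdot\del_{ia}&=\delta_{ca}\del_{i,c+1},&
F_c\cdot t_{ia}&=-q\,\delta_{c+1,a}t_{ic},\\
K_{\eps_c}\cdot\del_{ia}&=q^{\delta_{ca}}\del_{ia},&
K_{\eps_c}\cdot t_{ia}&=q^{-\delta_{ca}}t_{ia}.
\end{aligned}
\end{equation}
Lusztig's $\bA$-form is generated by the divided powers, the
$K_{\eps_c}^{\pm1}$, and the Gaussian binomials in the $K_{\eps_c}$. It is a
Hopf algebra over $\bA$ and preserves the $\bA$-span of the generators of
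$\sPD^{\bA}$, so it acts on $\sPD^{\bA}$. Its base change $U_R$ to $\Bbbk$
therefore acts on $\sPD$. The subalgebra $\uR$ generated by the $E_c$, $F_c$
and $K_{\eps_c}^{\pm1}$ is a Hopf subalgebra, and $\uR=U_R$ when $\ell=0$.

We grade $\sPD$ by \emph{weight}, setting
$\wt(\del_{ia})=-\wt(t_{ia}):=\eps_a\in\Z^n$. Every $U_R$-invariant has
weight zero, because the Cartan part of Lusztig's form separates weights.
By~\eqref{eq:action} the $\sfL_{ij}$ are invariant over $\C(v)$, and hence
they are $U_R$-invariant over $\Bbbk$.

\subsection{The form $\Omega$ and the center}\label{ss:center}
Set $\gamma_{ia}:=\be_{ia}+\bff_{ia}$. The \emph{hook} at $(i,a)$ consists of
the cells $(i,b)$ with $b\geq a$ and the cells $(j,a)$ with $j\geq i$. The
definition of $\Omega$ gives
\begin{equation}\label{eq:hook}
\Omega(\gamma_{ia},\be_{jb})=-\Omega(\gamma_{ia},\bff_{jb})=
\begin{cases}2&\text{if $(j,b)$ is in the hook at $(i,a)$},\\
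0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:nondeg}
Let $q$ be admissible. If $q^{\Omega(\alpha,\beta)}=1$ for all $\beta$, then
$\alpha\in\ell\Z^{2mn}$.
\end{lem}

\begin{proof}
Write $\alpha=\sum(c_{jb}\be_{jb}+c'_{jb}\bff_{jb})$ and work in $\Z/\ell\Z$,
where $2$ is not a zero divisor. The incidence matrix of hooks and cells is
unitriangular. Pairing $\alpha$ with the $\gamma_{ia}$ therefore gives
$c_{jb}\equiv c'_{jb}$, so that $\alpha\equiv\sum c_{ia}\gamma_{ia}$. Pairing
with the $\be_{jb}$ then gives $c_{ia}\equiv0$.
\end{proof}

For $\ell>0$, we call a monomial \emph{restricted} if all its exponents are
less than $\ell$.

\begin{prp}\label{prp:center}
Let $q$ be admissible. If $\ell=0$ then $\sZ=\Bbbk$. If $\ell>0$ then $\sZ$
is the polynomial algebra on the $t_{ia}^\ell$ and the $\del_{ia}^\ell$, and
the $\ell^{2mn}$ restricted ordered monomials form a $\sZ$-basis of $\sPD$.
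\end{prp}

\begin{proof}
\textbf{Step 1.} Let $\ell>0$ and $t:=t_{ia}$. We show that $t^\ell$ is
central. Define commuting operators on $\sPD$ by $\phi_s(y):=yt-q^sty$. Left
and right multiplication by $t$ commute, so the operator
$y\mapsto yt^\ell-t^\ell y$ is the product of the $\phi_s$ over
$s\in\Z/\ell\Z$. Since $\ell\geq 3$ is odd, it suffices to show that each
generator $y$ is killed by $\phi_{-1}\phi_1$ or by $\phi_{-2}\phi_0\phi_2$.
This is clear if $y$ commutes with $t$ up to a factor $1$ or $q^{\pm1}$.
Three cases remain.

If $y=t_{jb}$ with $j>i$ and $b>a$, then $\phi_0(y)=-\xi t_{ib}t_{ja}$, which
is killed by $\phi_{-2}$. If $j<i$ and $b<a$, then
$\phi_0(y)=\xi t_{ja}t_{ib}$ is killed by $\phi_2$.

If $y=\del_{ib}$ with $b\neq a$, then
$\phi_1(y)=\xi\sum_{j>i}t_{ja}\del_{jb}$, which is killed by $\phi_{-1}$. The
case $y=\del_{ja}$ with $j\neq i$ follows by transposition.

If $y=\del_{ia}$, then $\phi_2(y)=1+q\xi(Y_1+Y_2)+\xi^2Y_3$. Set
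$Y:=\sum_{j>i,\,b>a}t_{ib}t_{ja}\del_{jb}$. Relations (R1)--(R5) give
\[
\phi_0(Y_1)=\phi_0(Y_2)=\xi Y,\qquad\phi_0(Y_3)=-\xi Y,\qquad\phi_{-2}(Y)=0.
\]
Hence $\phi_{-2}\phi_0\phi_2(y)=0$.

Thus $t_{ia}^\ell$ is central, and so is $\del_{ia}^\ell=(t_{ia}^\ell)^*$.

\textbf{Step 2.} For any admissible $q$, we now know that $X^\alpha$ is
central whenever $\alpha\in\ell\Z_{\geq0}^{2mn}$. If $z\in\sZ$ is nonzero,
then $\lex(z)\in\ell\Z^{2mn}$ by Corollary~\ref{cor:le} and
Lemma~\ref{lem:nondeg}. Subtracting the leading term of $z$ and using
induction, we see that these $X^\alpha$ span $\sZ$. The remaining assertions
follow from Lemma~\ref{lem:pbw}.
\end{proof}

\section{Normal ordering of polarization operators}\label{sec:pol}

In this section $q$ is any nonzero scalar.

\subsection{The map $\Theta$}\label{ss:Theta}
Denote the generators of $\sP_{n\times m}$ by $y_{aj}$, and those of
$\sP_{m\times m}$ by $x_{ij}$. Let $\sB:=\sP_{m\times n}\otimes\sP_{n\times m}$
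be the ordinary tensor product of algebras. Let
$\iota:\sP_{n\times m}\to\sPD$ be the anti-homomorphism with
$\iota(y_{aj})=\del_{ja}$. By Lemma~\ref{lem:pbw}, the map
\[
\mu:\sB\to\sPD,\qquad f\otimes g\mapsto f\iota(g),
\]
is a linear bijection. Relations (R3)--(R6) never lower a row index, so $\mu$
maps $\sB_{\cI,\cJ}:=\sP_{\cI\times[n]}\otimes\sP_{[n]\times\cJ}$ onto
$\sA_{k,k',n}$.

Let $\theta:\sP_{m\times m}\to\sB$ be the algebra homomorphism with
$\theta(x_{ij})=\sum_at_{ia}\otimes y_{aj}$. The \emph{normal ordering map} is
$\Theta:=\mu\circ\theta$. Explicitly,
\begin{equation}\label{eq:Theta}
\Theta(x_{i_1j_1}\cdots x_{i_rj_r})=\sum_{a_1,\dots,a_r}
t_{i_1a_1}\cdots t_{i_ra_r}\,\del_{j_ra_r}\cdots\del_{j_1a_1}.
\end{equation}

\begin{prp}\label{prp:normal}
The space $\Theta(\sP_{\cI\times\cJ})$ is the subalgebra $\mathscr S$
generated by the $\sfL_{ij}$ with $i\in\cI$ and $j\in\cJ$. In particular
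$\Theta(\sP_{m\times m})=\Lb$.
\end{prp}

\begin{proof}
Multiply~\eqref{eq:mixed} on the left by $t_{ia}$, sum over $a$, and
apply~\eqref{eq:frt}. This gives
\begin{equation}\label{eq:Lt}
\sfL_{ij}t_{hb}=\delta_{jh}t_{ib}
+\sum_{p,h',i',j'}R^{jp}_{hj'}R^{ip}_{h'i'}\;t_{h'b}\sfL_{i'j'}.
\end{equation}
The coefficients do not depend on $b$. If $i,h\in\cI$ and $j\in\cJ$, then only
indices $p,h',i'\in\cI$ and $j'\in\cJ$ contribute.

Use~\eqref{eq:Lt} repeatedly to move $\sfL_{ij}$ past the $t$'s
in~\eqref{eq:Theta}. Since the coefficients are independent of
$a_1,\dots,a_r$, the result is a linear combination of elements of the
form~\eqref{eq:Theta} of degrees $r$ and $r+1$. Thus
$\Theta(\sP_{\cI\times\cJ})$ contains $1$ and is stable under left
multiplication by $\mathscr S$. So it contains $\mathscr S$.

For the converse, consider the matrix of coefficients in~\eqref{eq:Lt}, with
rows $(i,j,h)\in\cI\times\cJ\times\cI$ and columns
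$(h',i',j')\in\cI\times\cI\times\cJ$. It is a product of two invertible
matrices. Indeed, $(R^{jp}_{hj'})$, with rows $(j,h)$ and columns $(j',p)$ in
$\cJ\times\cI$, is triangular with diagonal entries $q^{\delta_{jh}}$, and
$(R^{ip}_{h'i'})$ is the matrix $R$ for the index set $\cI$. Hence
$t_{h'b}\sfL_{i'j'}$ is a linear combination of the $\sfL_{ij}t_{hb}$ and the
$t_{hb}$, with coefficients independent of $b$.

It follows that for $w\in\mathscr S$ and $i\in\cI$ there are
$w_h\in\mathscr S$, independent of $b$, such that
$t_{ib}w=\sum_{h\in\cI}w_ht_{hb}$. Then for $j\in\cJ$ we have
\[
\sum_bt_{ib}\,w\,\del_{jb}=\sum_{h\in\cI}w_h\sfL_{hj}\in\mathscr S.
\]
By induction on $r$, all elements~\eqref{eq:Theta} with $i_s\in\cI$ and
$j_s\in\cJ$ lie in $\mathscr S$.
\end{proof}

\subsection{Quantum minors}\label{ss:minors}
For $I=\{i_1<\dots<i_r\}\subseteq[m]$ and $A=\{a_1<\dots<a_r\}\subseteq[n]$
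set
\[
M^I_A:=\sum_{\sigma\in S_r}(-q)^{\mathrm{inv}(\sigma)}
t_{i_{\sigma(1)}a_1}\cdots t_{i_{\sigma(r)}a_r}.
\]
For subsets $I,J\subseteq[m]$ and $A,B\subseteq[n]$ of size $r\leq d$, define
\[
\mathsf C^L_{I,J}:=\sum_{|A'|=r}M^I_{A'}(M^J_{A'})^*,\qquad
\mathsf C^R_{A,B}:=\sum_{|I'|=r}M^{I'}_A(M^{I'}_B)^*.
\]

\begin{lem}\label{lem:minors}
We have $\mathsf C^L_{I,J}\in\Lb$ and $\mathsf C^R_{A,B}\in\Rb$. Furthermore,
\[
\lex(\mathsf C^L_{I,J})=\sum_{s=1}^r(\be_{i_s,s}+\bff_{j_s,s}),\qquad
\lex(\mathsf C^R_{A,B})=\sum_{s=1}^r(\be_{s,a_s}+\bff_{s,b_s}).
\]
\end{lem}

\begin{proof}
Transposition sends $M^I_A$ to $M^A_I$, and $\theta$ satisfies the
Cauchy--Binet formula on quantum minors (see \cite[Ch.~4]{PW91} and
\cite[Rem.~2.1]{GLR00}). Hence $\mathsf C^L_{I,J}$ is the image under $\Theta$
of the quantum minor of $(x_{ij})$ with rows $I$ and columns $J$. It lies in
$\Lb$ by Proposition~\ref{prp:normal}, and transposition gives
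$\mathsf C^R_{A,B}\in\Rb$.

By the rearrangement inequality, the term $\sigma=1$ is the only term of
maximal height in $M^I_A$. In the two sums, the height is maximal only for
$A'=[r]$ and for $I'=[r]$, respectively.
\end{proof}

\section{Invariants of $U_R$ and of $\uR$}\label{sec:inv}

\subsection{Proof of Theorem~\ref{thmB}(i)}\label{ss:GLR}
Denote the generators of the bialgebra $\sP_{n\times n}$ by $g_{ab}$. Let
$H:=\sP_{n\times n}[\det_q^{-1}]$, a Hopf algebra with bijective antipode
$S$. It coacts on the two tensor factors of $\sB$ by the algebra
homomorphisms
\[
\rho(t_{ia})=\sum_ct_{ic}\otimes g_{ca},\qquad
\lambda(y_{aj})=\sum_cg_{ac}\otimes y_{cj}.
\]
We use Sweedler notation for both coactions. The following result holds over
any field and for any nonzero $q$.

\begin{theorem}[{\cite[Thms~2.2 and 4.5]{GLR00}, \cite{GL00}}]\label{thm:GLR}
An element $w=\sum f\otimes g$ of $\sB_{\cI,\cJ}$ lies in
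$\theta(\sP_{\cI\times\cJ})$ if and only if
\[
\sum S(f_{(1)})g_{(-1)}\otimes f_{(0)}\otimes g_{(0)}=1\otimes w.
\]
The kernel of $\theta$ on $\sP_{\cI\times\cJ}$ is the ideal generated by the
quantum minors of order $n+1$.
\end{theorem}

By the antipode axiom, the condition of the theorem holds whenever
\begin{equation}\label{eq:cotensor}
(\rho\otimes1)(w)=(1\otimes\lambda)(w).
\end{equation}

We now prove Theorem~\ref{thmB}(i). The $\sfL_{ij}$ are invariant. By
Proposition~\ref{prp:normal} and Theorem~\ref{thm:GLR}, it therefore suffices
to show that~\eqref{eq:cotensor} holds when $\mu(w)$ is $U_R$-invariant. Such
a $w$ has weight zero, and the action preserves the degree in each tensor
factor. So we may assume that $w=\sum f\otimes g$ has degree $r$ in both
factors.

Let $\pi$ be the vector representation of $U_R$, so that
$u\cdot\del_{ia}=\sum_c\pi(u)_{ca}\del_{ic}$. Checking on the generators
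in~\eqref{eq:action}, over $\C(v)$, gives
$S(u)\cdot t_{ia}=\sum_c\pi(u)_{ac}t_{ic}$. For $h\in\sP_{n\times n}$ of
degree $r$ set $\langle h,u\rangle:=\epsilon(S(u)\cdot h)$, where $\epsilon$
is the counit of $\sP_{n\times n}$ and $U_R$ acts on the $g_{ab}$ as on the
$t_{ab}$. Since $S$ reverses the coproduct,
\[
\langle g_{a_1c_1}\cdots g_{a_rc_r},u\rangle
=\pi^{\otimes r}(u)_{(c_r,\dots,c_1),(a_r,\dots,a_1)}.
\]
Evaluating on monomials $f$ and $g$, we obtain
\begin{equation}\label{eq:pair}
S(u)\cdot f=\sum f_{(0)}\langle f_{(1)},u\rangle,\qquad
u\cdot\iota(g)=\sum\langle g_{(-1)},u\rangle\,\iota(g_{(0)}).
\end{equation}

By~\cite{Du95}, for every $\Bbbk$ and $q$ the algebra $\pi^{\otimes r}(U_R)$
is the full $q$-Schur algebra, of dimension $\binom{n^2+r-1}{r}$. This is
also the dimension of the degree $r$ part of $\sP_{n\times n}$. Hence
$\langle h,U_R\rangle=0$ implies $h=0$.

An invariant $w'$ in a tensor product of two $U_R$-modules satisfies
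\[
(1\otimes u)w'=\sum\bigl(S(u_{(1)})u_{(2)}\otimes u_{(3)}\bigr)w'
=(S(u)\otimes1)w'.
\]
Apply this to $w'=\sum f\otimes\iota(g)$. By~\eqref{eq:pair}, the two sides
of~\eqref{eq:cotensor} agree after the middle factor is paired with any
$u\in U_R$. Therefore they are equal. \qed

\subsection{The centralizer of $\Rb$}

\begin{lem}\label{lem:weight}
Let $q$ be admissible, and let $x\neq0$ be a weight vector that commutes with
all weight zero elements of $\Rb$. Then $K_{\eps_a}\cdot x=x$ for all $a$.
\end{lem}

\begin{proof}
Let $\nu:=\wt(x)$ and fix $b\in[n]$. Set $r:=\min\{m,n-b+1\}$ and
$A:=\{b,\dots,b+r-1\}$. By Lemma~\ref{lem:minors}, the weight zero element
$\mathsf C^R_{A,A}$ of $\Rb$ has leading exponent
$\gamma:=\sum_{s=1}^r\gamma_{s,b+s-1}$. The hooks at the cells $(s,b+s-1)$
partition the set of cells in columns $b,\dots,n$. Thus~\eqref{eq:hook} gives
\[
\Omega(\gamma,\lex(x))=-2(\nu_b+\dots+\nu_n).
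\]
By Corollary~\ref{cor:le} and admissibility, $q^{\nu_b+\dots+\nu_n}=1$. As $b$
is arbitrary, $q^{\nu_a}=1$ for all $a$.
\end{proof}

\begin{prp}\label{prp:cent-inv}
Let $q$ be admissible. Then $\sPD^{\Rb}$ is the algebra of $\uR$-invariants
in $\sPD$. In particular, $\Lb$ and $\Rb$ commute.
\end{prp}

\begin{proof}
\textbf{Step 1.} Let $x$ be $\uR$-invariant. Taking $i=j=m$ in~\eqref{eq:Lt}
and transposing, we obtain
\[
\sfR_{nn}t_{ia}=\delta_{an}t_{in}+q^{2\delta_{an}}t_{ia}\sfR_{nn}.
\]
Set $\kappa:=1+(q^2-1)\sfR_{nn}$. The last relation and its image under $*$
give
\begin{equation}\label{eq:kappa}
\kappa y=(K_{\eps_n}^{-2}\cdot y)\,\kappa
\end{equation}
for every generator $y$, and hence for all $y\in\sPD$. Since $q^2\neq1$, it
follows that $x$ commutes with $\sfR_{nn}$.

For $u\in\uR$ we have $u\cdot(xy)=x(u\cdot y)$ and $u\cdot(yx)=(u\cdot y)x$.
So the centralizer of $x$ is $\uR$-stable. By~\eqref{eq:action}, for $c<n$,
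\[
F_c\cdot\sfR_{c+1,n}=-q\sfR_{cn},\qquad
E_c\cdot\sfR_{a,c+1}=\sfR_{ac}-q^{-2}\delta_{ac}\sfR_{c+1,c+1}.
\]
The first formula shows that $x$ commutes with all $\sfR_{an}$. The second
shows, by descending induction on $c$, that it commutes with all $\sfR_{ac}$.

\textbf{Step 2.} Conversely, let $x\in\sPD^{\Rb}$. The $\sfR_{ab}$ are weight
vectors, so we may assume that $x$ is a nonzero weight vector. By
Lemma~\ref{lem:weight} it is fixed by the $K_{\eps_a}$. The span of the
$\sfR_{ab}$ is $\uR$-stable, and hence so is $\Rb$. Let $y\in\Rb$ have weight
zero. Applying $E_c$ to $xy=yx$ gives
\[
(E_c\cdot x)y+x(E_c\cdot y)=(E_c\cdot y)x+y(E_c\cdot x).
\]
Since $E_c\cdot y\in\Rb$ commutes with $x$, the element $E_c\cdot x$ commutes
with $y$. But $K_{\eps_c}$ acts on $E_c\cdot x$ by the scalar $q\neq1$, so
Lemma~\ref{lem:weight} forces $E_c\cdot x=0$. The same argument gives
$F_c\cdot x=0$.
\end{proof}

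\section{Proofs of Theorem~\ref{thmA} and Theorem~\ref{thmB}(ii)}\label{sec:A}

By transposition it suffices to prove the statements about $\Lh$. Since
$\sPD$ is a domain, $\sPD^{\Rh}=\sPD^{\Rb}$.

If $\ell=0$, then $\sZ=\Bbbk$ and $\uR=U_R$. In this case
Proposition~\ref{prp:cent-inv} and Theorem~\ref{thmB}(i) give
$\sPD^{\Rb}=\Lb=\Lh$. From now on, except in Example~\ref{ex:even}, we assume
that $\ell\geq3$ is odd.

\subsection{Proof of Theorem~\ref{thmA}(i)}\label{ss:Q}
Let $F$ be the fraction field of $\sZ$ and set $\sQ:=\sPD\otimes_{\sZ}F$. By
Corollary~\ref{cor:le} and Proposition~\ref{prp:center}, $\sQ$ is a division
algebra with center $F$ and dimension $\ell^{2mn}$. Set $\sQ_L:=F\Lb$ and
$\sQ_R:=F\Rb$. Then $\Lh=\sPD\cap\sQ_L$. Every $F$-subalgebra $\mathscr S$ of
$\sQ$ is a division algebra, so the double centralizer theorem for central
simple algebras \cite[Sec.~12.7]{Pi82} gives
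\begin{equation}\label{eq:dct}
\dim_F\mathscr S\cdot\dim_F\sQ^{\mathscr S}=\ell^{2mn}.
\end{equation}

For a subalgebra $\mathscr S\subseteq\sPD$, let $\Lambda(\mathscr S)$ be the
set of classes in $(\Z/\ell\Z)^{2mn}$ of the leading exponents of nonzero
elements of $\mathscr S$. It is a submonoid of a finite group, and hence a
subgroup.

\begin{lem}\label{lem:rank}
$\dim_F(F\mathscr S)\geq|\Lambda(\mathscr S)|$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_r\in\mathscr S$ have leading exponents that are distinct
modulo $\ell$. For nonzero $z_s\in\sZ$ we have
$\lex(z_sw_s)\equiv\lex(w_s)$ modulo $\ell$. So the leading terms of the
$z_sw_s$ cannot cancel, and the $w_s$ are linearly independent over $\sZ$.
\end{proof}

Define two subgroups of $(\Z/\ell\Z)^{2mn}$ by their generators:
\begin{align*}
\Lambda_L&:=\langle\,\be_{is}+\bff_{js}:s\in[d],\ s\leq i,j\leq m\,\rangle,\\
\Lambda_R&:=\langle\,\be_{sa}+\bff_{sb}:s\in[d],\ s\leq a,b\leq n\,\rangle.
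\end{align*}

\begin{prp}\label{prp:Q}
The algebras $\sQ_L$ and $\sQ_R$ are mutual centralizers in $\sQ$. Their
dimensions are $|\Lambda_L|=\ell^{d(2m-d)}$ and $|\Lambda_R|=\ell^{d(2n-d)}$.
Furthermore, $\Lambda_L\subseteq\Lambda(\Lb)$ and
$\Lambda_R\subseteq\Lambda(\Rb)$.
\end{prp}

\begin{proof}
Take $I:=[s-1]\cup\{i\}$ and $J:=[s-1]\cup\{j\}$. By Lemma~\ref{lem:minors},
\[
\lex(\mathsf C^L_{I,J})-\lex(\mathsf C^L_{[s-1],[s-1]})=\be_{is}+\bff_{js},
\]
where $\mathsf C^L_{\varnothing,\varnothing}=1$. Thus
$\Lambda_L\subseteq\Lambda(\Lb)$.

For fixed $s$, these vectors generate the group of all combinations of the
$\be_{is}$ and $\bff_{js}$, with $i,j\geq s$, in which the $\be$-coefficients
and the $\bff$-coefficients have the same sum. This group has order
$\ell^{2(m-s)+1}$. Multiplying over $s\in[d]$ gives
$|\Lambda_L|=\ell^{d(2m-d)}$. The same reasoning applies to $\Lambda_R$.

By Proposition~\ref{prp:cent-inv} we have $\sQ_L\subseteq\sQ^{\sQ_R}$.
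Therefore~\eqref{eq:dct} and Lemma~\ref{lem:rank} give
\[
\ell^{2mn}\geq\dim_F\sQ_L\cdot\dim_F\sQ_R\geq|\Lambda_L|\,|\Lambda_R|
=\ell^{2d(m+n-d)}=\ell^{2mn}.
\]
Equality holds throughout, and the proposition follows from~\eqref{eq:dct}.
\end{proof}

Intersecting with $\sPD$, we obtain $\sPD^{\Rb}=\Lh$. This proves
Theorem~\ref{thmA}(i), together with the ranks stated in (ii) and (iii).

For (ii) and (iii) we work in $\sB$. The elements $t_{ia}^\ell\otimes1$ and
$1\otimes y_{aj}^\ell$ are central in $\sB$, and we identify the algebra they
generate with $\sZ$. Then $\mu$ is an isomorphism of $\sZ$-modules. By
Proposition~\ref{prp:normal}, it maps the subalgebra
\[
\sB':=\sZ\,\theta(\sP_{m\times m})
\]
of $\sB$ onto $\sZ\Lb$.

\subsection{The case $m\leq n$}
Let $x^\alpha$ run over the $\ell^{m^2}$ restricted ordered monomials of
$\sP_{m\times m}$. Theorem~\ref{thmA}(ii) is a consequence of the following
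proposition.

\begin{prp}\label{prp:free}
If $m\leq n$, then the $\Theta(x^\alpha)$ form a $\sZ$-basis of $\Lh$.
\end{prp}

\begin{proof}
\textbf{Step 1.} Let $N$ be the $\ell^{m^2}\times\ell^{2mn}$ matrix over $\sZ$
that expresses the $\theta(x^\alpha)$ in the basis of restricted monomials of
$\sB$. The algebra $\sB$ is bigraded by the degrees in its two factors. The
$\theta(x^\alpha)$ and the basis elements are bihomogeneous, so every maximal
minor of $N$ is bihomogeneous.

\textbf{Step 2.} The assignment $t_{ia}\mapsto\delta_{ia}$ respects (R1) and
(R2). It therefore induces an algebra homomorphism
\[
\psi:\sB\to\sP_{n\times m}/(y_{aj}^\ell:a\in[n],\ j\in[m]).
\]
This map kills the maximal ideal $\mathfrak m$ of $\sZ$ defined by
$t_{ia}^\ell=\delta_{ia}$ and $\del_{ia}^\ell=0$. Since $m\leq n$, it sends
$\theta(x_{ij})$ to $y_{ij}$. So the $\psi(\theta(x^\alpha))$ are distinct
restricted ordered monomials, and they are linearly independent.

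Consequently $N$ has rank $\ell^{m^2}$ modulo $\mathfrak m$, and some maximal
minor $z_1$ of $N$ is not in $\mathfrak m$. Being bihomogeneous, $z_1$ has
degree zero in the $\del_{ia}^\ell$. Thus it is a nonzero polynomial in the
$t_{ia}^\ell$ alone. The same argument with $y_{aj}\mapsto\delta_{aj}$ gives a
maximal minor $z_2$ that is a nonzero polynomial in the $\del_{ia}^\ell$
alone. In particular $z_1$ and $z_2$ are coprime in $\sZ$.

\textbf{Step 3.} By Step 2 the $\Theta(x^\alpha)$ are linearly independent
over $F$. By Proposition~\ref{prp:Q} they form a basis of $\sQ_L$. Write
$w\in\Lh$ as $\sum c_\alpha\Theta(x^\alpha)$ with $c_\alpha\in F$. The
coordinates of $\mu^{-1}(w)$ in the restricted basis lie in $\sZ$, so Cramer's
rule gives $z_1c_\alpha\in\sZ$ and $z_2c_\alpha\in\sZ$. Since $\sZ$ is
factorial, $c_\alpha\in\sZ$.
\end{proof}

\subsection{The case $m>n$}
For $I\subseteq[m]$ with $|I|=n$, write $M_I:=M^I_{[n]}$. At a root of unity
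of odd order $\ell$ we have
$M_I^\ell=\det(t_{ia}^\ell)_{i\in I,\,a\in[n]}$ by \cite[Sec.~7.2]{PW91}.
Hence $M_I^\ell\in\sZ$ and $\mathbf z_I=M_I^\ell(M_I^*)^\ell$.

\begin{lem}\label{lem:extra}
If $I\neq J$, then $M_IM_J^{\ell-1}$ lies in $\Lh$ but not in $\sZ\Lb$.
\end{lem}

\begin{proof}
We have $\mathsf C^L_{I,J}=M_IM_J^*$ and $\mathsf C^L_{J,J}=M_JM_J^*$. Thus
\[
M_IM_J^{\ell-1}=\mathsf C^L_{I,J}(\mathsf C^L_{J,J})^{-1}M_J^\ell
\in\sQ_L\cap\sPD=\Lh.
\]
The projection of $\sPD$ onto $\sP$ along $\sum_{i,a}\sPD\,\del_{ia}$ maps
$\sZ\Lb$ into $\sZ$, so $\sP\cap\sZ\Lb\subseteq\sZ$. But $M_IM_J^{\ell-1}$ is
not in $\sZ$, because its leading exponent is congruent to
$\sum_s(\be_{i_s,s}-\be_{j_s,s})\not\equiv0$ modulo $\ell$.
\end{proof}

\begin{prp}\label{prp:local}
For every $I$ we have $\Lh[\mathbf z_I^{-1}]=(\sZ\Lb)[\mathbf z_I^{-1}]$.
\end{prp}

\begin{proof}
Write $z:=\mathbf z_I$ and $M:=M_I$, and let a subscript $z$ denote
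localization. Let $M'$ be the maximal quantum minor of $(y_{aj})$ with columns
$I$, so that $z=M^\ell\otimes(M')^\ell$ in $\sB$. We have
$\rho(M)=M\otimes\det_q$ and $\lambda(M')=\det_q\otimes M'$. Thus $\rho$
extends to $\sP[M^{-\ell}]$, and $g_{ab}\mapsto t_{i_a,b}$ defines a
homomorphism of right $H$-comodule algebras $\jmath:H\to\sP[M^{-\ell}]$.

\textbf{Step 1.} Let $c\in\sP[M^{-\ell}]$ satisfy $\rho(c)=c\otimes1$. For
large $s$, the element
$z^s(c\otimes1)=cM^{\ell s}\otimes(M')^{\ell s}$ lies in $\sB$ and
satisfies~\eqref{eq:cotensor}. By Theorem~\ref{thm:GLR} we obtain
$c\otimes1\in\sB'_z$.

\textbf{Step 2.} We show that $\sB_z=\sB'_z\,(\jmath(H)\otimes1)$. Let
$g\mapsto\tilde g$ be the homomorphism $\sP_{n\times m}\to\sP_{m\times m}$
given by $y_{aj}\mapsto x_{i_a,j}$. Then
$\theta(\tilde g)=\sum\jmath(g_{(-1)})\otimes g_{(0)}$. Using
$\sum h_{(2)}S^{-1}(h_{(1)})=\epsilon(h)$, we find
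\[
1\otimes g=\sum\theta(\widetilde{g_{(0)}})\,
\bigl(\jmath(S^{-1}(g_{(-1)}))\otimes1\bigr)\in\sB'\,(\jmath(H)\otimes1).
\]
For $f\in\sP$ set $c(f):=\sum f_{(0)}\jmath(S(f_{(1)}))$. The antipode axiom
gives $\rho(c(f))=c(f)\otimes1$ and $f=\sum c(f_{(0)})\jmath(f_{(1)})$. Hence
\[
f\otimes g=\sum(c(f_{(0)})\otimes1)\,(1\otimes g)\,(\jmath(f_{(1)})\otimes1),
\]
and the claim follows from Step 1.

\textbf{Step 3.} Since $M^{-1}=M^{\ell-1}M^{-\ell}$, the space
$\jmath(H)\otimes1$ lies in the $\sZ_z$-span of the $\ell^{n^2}$ restricted
ordered monomials in the $t_{ia}$ with $i\in I$. By Step 2, these monomials
define a surjection of left $\sB'_z$-modules
\[
(\sB'_z)^{\oplus\ell^{n^2}}\to\sB_z.
\]
Both sides are torsion-free over $\sZ_z$. By Proposition~\ref{prp:Q}, both
have rank $\ell^{2mn}$. So the map is an isomorphism. One of the monomials is
$1$, and therefore $\sB'_z$ is a direct summand of $\sB_z$. In particular
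$\sB_z/\sB'_z$ is torsion-free. Applying $\mu$ gives the assertion.
\end{proof}

We can now finish the proof of Theorem~\ref{thmA}(iii). The strict inclusion
is Lemma~\ref{lem:extra}, and the membership criterion is
Proposition~\ref{prp:local}.

Generic determinants are irreducible, so $\mathbf z_I$ and $\mathbf z_J$ are
coprime for $I\neq J$. Since $m>n$, it follows that every height one prime
$\mathfrak p$ of $\sZ$ avoids some $\mathbf z_I$. Thus
$(\sZ\Lb)_{\mathfrak p}=\Lh_{\mathfrak p}$. The reflexive hull of a finitely
generated torsion-free $\sZ$-module is the intersection of its localizations
at the height one primes. As $\sPD$ is free over $\sZ$, the reflexive hull of
$\sZ\Lb$ is
\[
\bigcap_{\mathfrak p}\Lh_{\mathfrak p}
=\sQ_L\cap\bigcap_{\mathfrak p}\sPD_{\mathfrak p}=\sQ_L\cap\sPD=\Lh.
\]
This completes the proof of Theorem~\ref{thmA}. \qed

\subsection{Proof of Theorem~\ref{thmB}(ii)}
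By Proposition~\ref{prp:cent-inv} and Theorem~\ref{thmA}(i), the algebra of
$\uR$-invariants in $\sA_{k,k',n}$ is $\sA_{k,k',n}\cap\Lh$. It contains the
proposed generators.

Suppose that $m=\max\{k,k'\}\leq n$, so that $\Lh=\mu(\sB')$. Consider the
algebra retraction $\sB\to\sB_{\cI,\cJ}$ that kills the $t_{ia}$ with
$i\notin\cI$ and the $y_{aj}$ with $j\notin\cJ$. It maps $\sB'$ into
$(\sZ\cap\sB_{\cI,\cJ})\,\theta(\sP_{\cI\times\cJ})$ and fixes
$\sB'\cap\sB_{\cI,\cJ}$. By Proposition~\ref{prp:normal}, every invariant is
therefore a polynomial in the proposed generators.

If $k>n$, apply Lemma~\ref{lem:extra} with distinct $I,J\subseteq\cI$. It
gives an invariant in $\sA_{k,k',n}$ that is not in $\sZ\Lb$. If $k'>n$, take
$I,J\subseteq\cJ$ and use the image of that element under $*$, which
preserves both $\Lh$ and $\sZ\Lb$. \qed

\subsection{Roots of unity of even order}

\begin{ex}\label{ex:even}
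Let $m=2$ and $n=1$, and let $q$ have order $2r$ with $r>1$ odd. Then
$\Rb=\Bbbk[\kappa]$, and~\eqref{eq:kappa} shows that
$t_{11}^r\in\sPD^{\Rb}$. Grade $\sPD$ by $\deg t_{i1}=1$ and
$\deg\del_{i1}=-1$. The center is a graded subalgebra, and
\[
\Omega(\alpha,\be_{11}+\be_{21})\equiv\deg X^\alpha\pmod 2.
\]
By Corollary~\ref{cor:le}, the center is concentrated in even degrees. Since
$\Lb$ lies in degree zero, $\Lh$ is also concentrated in even degrees. Thus
$t_{11}^r\notin\Lh$, and $\sPD^{\Rb}\neq\Lh$.
\end{ex}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

\subsection{The common center of $\sQ_L$ and $\sQ_R$}\label{ss:D}
For $r\in[d]$ consider the operator
\[
\mathbf D_r:=\sum_{|I|=r}\mathsf C^L_{I,I}=\sum_{|A|=r}\mathsf C^R_{A,A}
\in\Lb\cap\Rb.
\]
Operators of this Capelli type also appear in~\cite{LSS}. By
Proposition~\ref{prp:Q}, the intersection $F':=\sQ_L\cap\sQ_R$ is the center
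of both $\sQ_L$ and $\sQ_R$.

\begin{lem}\label{lem:common}
The field $F'$ equals $F[\mathbf D_1,\dots,\mathbf D_d]$ and is separable of
degree $\ell^d$ over $F$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:minors} we have
$\lex(\mathbf D_r)=\gamma_{11}+\dots+\gamma_{rr}$. Hence
$F[\mathbf D_1,\dots,\mathbf D_d]\subseteq F'$ has dimension at least
$\ell^d$, by Lemma~\ref{lem:rank}.

Elements of $\Lambda_L$ are supported on cells on or below the diagonal, and
elements of $\Lambda_R$ on cells on or above it. It follows that
$\Lambda_L\cap\Lambda_R$ is generated by $\gamma_{11},\dots,\gamma_{dd}$ and
has order $\ell^d$. By Lemma~\ref{lem:rank},
\[
\dim_F\sQ_L\sQ_R\geq|\Lambda_L+\Lambda_R|=\ell^{2mn-d}.
\]
The centralizer of $\sQ_L\sQ_R$ is $F'$, so~\eqref{eq:dct} gives
$\dim_FF'\leq\ell^d$.

Finally, $\Bbbk$ contains an element of order $\ell$, so its characteristic
does not divide $\ell^d$. Thus $F'/F$ is separable.
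\end{proof}

\subsection{Specialization}
Let $\overline F$ be an algebraic closure of $F$, and set
\[
n_L:=\ell^{dm-d(d+1)/2},\qquad n_R:=\ell^{dn-d(d+1)/2}.
\]
By Proposition~\ref{prp:Q} and Lemma~\ref{lem:common}, the algebras
$\sQ_L\otimes_F\overline F$ and $\sQ_R\otimes_F\overline F$ are products of
$\ell^d$ matrix algebras, of sizes $n_L$ and $n_R$ respectively. They have the
same primitive central idempotents $p_1,\dots,p_{\ell^d}$.

Write $\sQ\otimes_F\overline F=\End(\overline W)$, where
$\dim\overline W=\ell^{mn}=\ell^dn_Ln_R$. Each $p_s\overline W$ is a nonzero
module over a tensor product of matrix algebras of sizes $n_L$ and $n_R$. So
it has dimension at least $n_Ln_R$, and hence exactly $n_Ln_R$. We may
therefore choose a basis that identifies
\[
\overline W=\bigoplus_{s=1}^{\ell^d}\overline F^{\,n_L}\otimes\overline F^{\,n_R}
\]
in such a way that the $\overline F$-spans of $\Lb$ and $\Rb$ become the block
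algebras $\prod_s(\mathrm{Mat}_{n_L}\otimes1)$ and
$\prod_s(1\otimes\mathrm{Mat}_{n_R})$.

Choose a finitely generated $\sZ$-subalgebra $\sZ'\subseteq\overline F$ that
contains the matrix entries of the generators of $\sPD$. Enlarge it by
finitely many coefficients, so that the matrix units of $\End(\overline W)$
and of the two block algebras are $\sZ'$-linear combinations of elements of
$\sPD$, $\Lb$ and $\Rb$, respectively. Then
$\sPD\otimes_{\sZ}\sZ'\cong\mathrm{Mat}_{\ell^{mn}}(\sZ')$, and the
$\sZ'$-spans of $\Lb$ and $\Rb$ are the two block algebras over $\sZ'$.

By \cite[Prop.~5.23]{AM69}, there is a nonzero $z\in\sZ$ such that every
homomorphism $\chi:\sZ\to\Bbbk$ with $\chi(z)\neq0$ extends to $\sZ'$. Now let
$W$ be a simple $\sPD$-module with $zW\neq0$. Since $\sPD$ is finite over the
finitely generated algebra $\sZ$ and $\Bbbk$ is algebraically closed, $\sZ$
acts on $W$ by such a character $\chi$. Specializing along an extension of
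$\chi$ gives
\[
\sPD/(\ker\chi)\sPD\cong\mathrm{Mat}_{\ell^{mn}}(\Bbbk),
\]
and the images of $\Lb$ and $\Rb$ are the two block algebras over $\Bbbk$. As
$W$ is the unique simple module of this matrix algebra, Theorem~\ref{thmC}
follows. \qed

\section{Appendix: index of notation}\label{sec:not}

\noindent\textbf{Introduction:} $\ell$, $d$, $\sfL_{ij}$, $\sfR_{ab}$, $\Lb$,
$\Rb$, $\sZ$, $\Lh$, $\Rh$, $\mathbf z_I$, $\cI$, $\cJ$, $\sA_{k,k',n}$.

\noindent\textbf{Section~\ref{sec:PD}:} $\xi$, $*$, $R^{ip}_{jr}$, $\be_{ia}$,
$\bff_{ia}$, $X^\alpha$, $\Omega$, $\lex$, $U_R$, $\uR$, $\wt$, $\gamma_{ia}$.

\noindent\textbf{Section~\ref{sec:pol}:} $\sB$, $\sB_{\cI,\cJ}$, $\iota$,
$\mu$, $\theta$, $\Theta$, $M^I_A$, $\mathsf C^L_{I,J}$, $\mathsf C^R_{A,B}$.

\noindent\textbf{Section~\ref{sec:inv}:} $H$, $\rho$, $\lambda$, $\kappa$.

\noindent\textbf{Sections~\ref{sec:A} and~\ref{sec:C}:} $F$, $\sQ$, $\sQ_L$,
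$\sQ_R$, $\Lambda_L$, $\Lambda_R$, $\sB'$, $M_I$, $\mathbf D_r$, $F'$.

\end{document}
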